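\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\w{\omega}
\DeclareMathOperator{\tr}{tr}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{Dimension Reduction in $L_p$, $0<p<2$,\\ by a Growing Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from first principles, of Schechtman's theorem that a
$k$-point subset of $L_p$, $0<p<2$, is $(1+\e)$-equivalent to a subset of
$\ell_p^n$ with $n$ proportional to $k$. The coordinates are chosen one at a
time so that a determinant grows geometrically, and $n=O(k/(p\e)^2)$ of them
suffice.
\end{abstract}

\section{Introduction}

How large must $n$ be if every $k$-point subset of $L_p$ is to embed into
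$\ell_p^n$ with distortion $1+\e$, $0<\e\le1$? For $p=2$, Johnson and
Lindenstrauss \cite{jl} showed that $O(\e^{-2}\log k)$ is enough. For $p=1$ a
power of $k$ is needed \cite{bc}, with an exponent tending to $1$ as $\e\to0$
\cite{acnn}. Newman and Rabinovich \cite{nr} deduced the upper bound
$O(\e^{-2}k)$ for $p=1$ from the sparsification theorem of Batson, Spielman and
Srivastava \cite{bss}. Schechtman \cite{sc} combined that theorem with
Talagrand's finite dimensional approximate helices and obtained
$n\le K(p)\e^{-2-2/p}k$ for every $0<p<2$. Bounds linear in $k$ have lately
been proved, by longer arguments, even for $k$-dimensional subspaces: by Reis
and Rothvoss \cite{rr} for $p=1$ and by Dai and Kosov \cite{dk1,dk2} for the
other $p<2$. For $1\le p<2$ these bounds are $O_p(\e^{-2}k)$. For finite sets,
$p>1$ and fixed $\e$, the preprint \cite{o} obtains $n=k^{o(1)}$.

This note proves Schechtman's theorem, with the bound $O(k/(p\e)^2)$, without
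quoting any sparsification or embedding theorem. The plan of turning $p$-th
powers of distances into quadratic forms, by a map of the line into Hilbert
space, is from \cite{sc}. If one sparsifies matrices of arbitrary rank, the
dimension of this Hilbert space is irrelevant, and Schoenberg's explicit map
\cite{sch} can replace Talagrand's. The sparsification needed is Theorem
\ref{thm:sparse} below. For finite sums it is due, with a better constant, to
de Carli Silva, Harvey and Sato \cite{chs}, who extended the rank one case of
\cite{bss}. So our bound could also be deduced from \cite{sch} and \cite{chs}.
All the difficulty lies in Theorem \ref{thm:sparse}, and our main contribution
is its proof, which we have not found in the literature.

From \cite{bss} we keep the scheme of adding one term at a time between two
moving barriers and of finding that term by averaging. The proofs in
\cite{bss,chs} must keep the traces of two resolvents bounded. This takes the
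Sherman--Morrison--Woodbury formula, a lemma on squared resolvents for each
barrier, and a third lemma to reconcile the two. We never bound these traces.
They only set the length of the step, as they do in the algorithm of Lee and
Sun \cite{ls}. However short the step, it multiplies a product of two
determinants by at least a fixed factor, and then the arithmetic--geometric
mean inequality forces the barriers to have travelled far. The logarithm of the
determinant is of course the standard barrier of semidefinite programming, and
playing the growth of a determinant against a trace is a familiar way to count
steps. A determinant also appears in the proof of the theorem of \cite{bss}
given in \cite[Section 7]{rr}. That proof, like those of \cite{lwz,v}, goes
through a partial coloring theorem which is then iterated.

\section{The main result}

All $L_p$ spaces are real and all matrices are real. For symmetric matrices,
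$P\preceq Q$ means that $Q-P$ is positive semidefinite and $P\prec Q$ that it
is positive definite. We begin with two elementary lemmas. The first is
Schoenberg's, and we include the classical proof.

\begin{lm}{\rm(\cite{sch})}\label{lm:gram}
If $0<p<2$ and $r_1,\dots,r_k\in\R$, then the $k\times k$ matrix with entries
$\frac12(|r_u|^p+|r_v|^p-|r_u-r_v|^p)$ is positive semidefinite.
\end{lm}

\pf For $r\in\R$ let $h_r(t)=(e^{irt}-1)|t|^{-(1+p)/2}$. Since $0<p<2$, this
function belongs to $L_2(\R;\mathbb C)$, which we view as a real Hilbert space.
A change of variable gives
\[
\|h_r-h_{r'}\|_2^2=\int_\R\frac{|e^{i(r-r')t}-1|^2}{|t|^{1+p}}\,dt
=\|h_1\|_2^2\,|r-r'|^p .
\]
As $h_0=0$, polarization shows that our matrix is the Gram matrix of the
vectors $h_{r_u}/\|h_1\|_2$.
\endpf

\begin{lm}\label{lm:det}
Let $M\succ0$ and $P,Q\succeq0$ satisfy $\tr(M^{-1}P)\ge a\ge0$ and
$\tr(M^{-1}Q)\le b<1$. Then $M+P-Q\succ0$ and
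\[
\det(M+P-Q)\ge(1+a)(1-b)\det M .
\]
\end{lm}

\pf Multiplying on both sides by $M^{-1/2}$, we may take $M=I$. Put $N=I+P$
and $R=N^{-1/2}QN^{-1/2}\succeq0$. Since $N^{-1}\preceq I$, we have
$\tr R\le\tr Q\le b<1$. So $N-Q=N^{1/2}(I-R)N^{1/2}$ is positive definite, with
determinant $\det(I+P)\det(I-R)$. Now apply
$\prod(1+\lambda_j)\ge1+\sum\lambda_j$ to the eigenvalues of $P$, and
$\prod(1-\lambda_j)\ge1-\sum\lambda_j$ to those of $R$, which lie in $[0,1)$.
\endpf

Next comes the sparsification theorem. We prove it for integrals, which costs
nothing and saves us from first discretizing $L_p$.

\begin{thm}{\rm(cf.\ \cite{bss,chs})}\label{thm:sparse}
Let $A$ be an integrable function from a measure space $(\Omega,\mu)$ to the
positive semidefinite $k\times k$ matrices, and put $B=\int A\,d\mu$. Let
$0<\eta<1/2$ and $n=2k\lceil8/\eta^2\rceil$. Then for some
$\w_1,\dots,\w_n\in\Omega$ and $s_1,\dots,s_n\ge0$,
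\begin{equation}\label{eq:sparse}
(1-2\eta)B\preceq\sum_{l=1}^ns_lA(\w_l)\preceq(1+2\eta)B .
\end{equation}
\end{thm}

\pf We may suppose $B\ne0$. If $B\xi=0$ then $\int\xi^TA\xi\,d\mu=0$, so
$A\xi=0$ almost everywhere. Hence, after removing a null set, every $A(\w)$
vanishes on $\ker B$. Restricting to $(\ker B)^\perp$ and multiplying on both
sides by $B^{-1/2}$, we may assume that $B=I$ and that the matrices are
$d\times d$, where $1\le d\le k$.

We build a nonnegative combination $S$ of values of $A$, and a number $T\ge0$,
keeping both
\[
L=I+S-(1-\eta)TI\qquad\mbox{and}\qquad U=I-S+(1+\eta)TI
\]
positive definite. At the start $S=0$ and $T=0$, so $L=U=I$. We claim that one
can always add one term to $S$, and increase $T$, so that $\det L\det U$ is
multiplied by at least $1+\eta^2/8$.

Indeed, the functions
\[
f(\w)=\frac{\tr(L^{-1}A(\w))}{\tr L^{-1}},\qquad
g(\w)=\frac{\tr(U^{-1}A(\w))}{\tr U^{-1}}
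\]
both have integral $1$. Both are positive where $A(\w)\ne0$ and vanish
elsewhere. So there is an $\w$ with $f(\w)\ge g(\w)>0$. Choose $\delta>0$ so
that the numbers
\[
x=\delta\tr L^{-1},\quad y=\delta\tr U^{-1}\qquad\mbox{satisfy}\qquad
x+y=\eta/4,
\]
and put $C=\delta A(\w)/g(\w)$. Then $\tr(L^{-1}C)\ge x$ and $\tr(U^{-1}C)=y$.
Adding $C$ to $S$ and $\delta$ to $T$ turns $L$ and $U$ into
\[
L'=L+C-(1-\eta)\delta I,\qquad U'=U+(1+\eta)\delta I-C .
\]
By Lemma \ref{lm:det} these are positive definite and, as $x,y\le\eta/4$,
\begin{align*}
\frac{\det L'}{\det L}&\ge(1+x)\bigl(1-(1-\eta)x\bigr)
 =1+\eta x-(1-\eta)x^2\ge1+\frac{\eta x}2,\\
\frac{\det U'}{\det U}&\ge\bigl(1+(1+\eta)y\bigr)(1-y)
 =1+\eta y-(1+\eta)y^2\ge1+\frac{\eta y}2 .
\end{align*}
The product of the two ratios is at least $1+\eta(x+y)/2=1+\eta^2/8$, which
proves the claim.

Perform $n$ such steps. Since $L+U=2(1+\eta T)I$, the matrices $L$ and $U$ have
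a common eigenbasis, and corresponding eigenvalues have mean $1+\eta T$. The
arithmetic--geometric mean inequality, the claim and Bernoulli's inequality
give, in this order,
\[
(1+\eta T)^{2d}\ge\det L\det U\ge(1+\eta^2/8)^n\ge2^{2k}.
\]
Thus $\eta T\ge1$. Together with $L,U\succ0$ this yields
$(1-2\eta)TI\preceq S\preceq(1+2\eta)TI$, and $S/T$ is the required sum.
\endpf

We can now prove the embedding theorem. It contains the bound
$K(p)k/\e^{2+2/p}$ of \cite{sc}, with $K(p)=2400/p^2$. (An upper limit on $\e$
is implicit in \cite{sc}, since that bound drops below $1$ for large $\e$. Any
other fixed limit is covered by the case $\e=1$, after changing $K(p)$.)

\begin{thm}\label{thm:main}
Let $0<p<2$, $0<\e\le1$ and $z_1,\dots,z_k\in L_p(\Omega,\mu)$. For some
$n\le2400\,k/(p\e)^2$ one can find $w_1,\dots,w_k\in\ell_p^n$ with
\[
\|z_u-z_v\|_p\le\|w_u-w_v\|_p\le(1+\e)\|z_u-z_v\|_p,\qquad 1\le u,v\le k .
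\]
\end{thm}

\pf Fix everywhere finite representatives of the $z_u$, and let $A(\w)$ be the
matrix of Lemma \ref{lm:gram} for the numbers $z_1(\w),\dots,z_k(\w)$. Its
entries are integrable. With $B=\int A\,d\mu$ and $\xi=e_u-e_v$, the difference
of two coordinate vectors of $\R^k$, we have
\[
\xi^TA(\w)\xi=|z_u(\w)-z_v(\w)|^p,\qquad \xi^TB\xi=\|z_u-z_v\|_p^p .
\]
Use Theorem \ref{thm:sparse} with $\eta=p\e/12<1/6$, so that
$n=2k\lceil1152/(p\e)^2\rceil\le2400\,k/(p\e)^2$, and define
\[
w_u=\left(\Bigl(\frac{s_l}{1-2\eta}\Bigr)^{1/p}z_u(\w_l)\right)_{l=1}^n .
\]
Evaluating the quadratic forms in (\ref{eq:sparse}) at $\xi$ gives
\[
\|z_u-z_v\|_p^p\le\|w_u-w_v\|_p^p\le\frac{1+2\eta}{1-2\eta}\,\|z_u-z_v\|_p^p .
\]
This is the assertion, because
\[
\frac{1+2\eta}{1-2\eta}\le1+6\eta=1+\frac{p\e}2\le1+p\log(1+\e)\le(1+\e)^p .
\]
\endpf

\end{document}
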